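\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newcommand{\vev}[1]{\left\langle #1\right\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\phisw}{\phi_{\rm SW}}

\begin{document}
\title{Single-Kaon Bounds on the $\omega$-Effect in Models of Space-Time Foam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Space-time foam has been argued to spoil the Einstein-Podolsky-Rosen correlations of kaon pairs at a level that a $\phi$ factory could detect (the $\omega$-effect). We first prove that, in any foam which acts on the two kaons locally, the forbidden coincidence rate obeys a sharp bound in terms of the decay rates of a lone kaon. We then show that, for a broad class of isotropic metric fluctuations with arbitrary spectrum, the induced $K_L\to\pi^+\pi^-$ rate grows at least quadratically with the Lorentz factor. For the Hamiltonian of D-particle foam we derive an inequality valid at every coupling strength. Finally, we combine these results with published KTeV and KLOE branching ratios. For the gravitationally dressed kaon pair of a $\phi$ factory we find $|\omega|<4\times10^{-5}$ in the whole class, at leading order in the foam, and $|\omega|<10^{-10}$ in the D-particle model. The best direct limit is of order $10^{-3}$.
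\end{abstract}

\section{Introduction: Space-Time Foam, EPR Correlations and the Size of the $\omega$-Effect}

Quantum gravity may endow the vacuum with degrees of freedom that no low-energy apparatus can follow. Matter then behaves as an open system, in which pure states evolve into mixed ones~\cite{hawking,ehns}, and CPT invariance fails in its strong form~\cite{wald}. Bernab\'eu, Mavromatos and Papavassiliou~\cite{bmp} proposed that this failure could change the state of the kaons produced in $\phi$ decay to
\begin{equation}
\ket{i}\propto \ket{K_SK_L}-\ket{K_LK_S}+\omega\left(\ket{K_SK_S}-\ket{K_LK_L}\right).
\label{state}
\end{equation}
The $K_SK_S$ term lets both kaons decay to $\pi^+\pi^-$ at the same time, which the Einstein-Podolsky-Rosen (EPR) correlations of the antisymmetric state forbid. This is the \emph{$\omega$-effect}.

A mechanism for it was given by Bernab\'eu, Mavromatos and Sarkar~\cite{bms}, and is central to the review by Mavromatos and Sarkar~\cite{ms}. The recoil of D-particle defects distorts the metric, so that a kaon of momentum $k$ acquires the interaction
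\begin{equation}
H_I=-(r_1\sigma_1+r_2\sigma_2)\,k~,\qquad \vev{r_1^2+r_2^2}=\xi^2k^2/M_P^2~.
\label{dfoam}
\end{equation}
The Pauli matrices connect $K_L$ with $K_S$. The $r_i$ are Gaussian variables of zero mean, constant during the flight, and $\xi$ measures the fractional momentum transfer to a defect. Dressing each kaon by $H_I$ gives the estimate
\begin{equation}
|\omega|^2\sim\frac{\xi^2k^4}{M_P^2\,\Delta m^2}~.
\label{estimate}
\end{equation}
The range $10^{-2}\le\xi<1$ was singled out in \cite{ms}, which concluded that such models were accessible to an upgraded $\phi$ factory, with a projected sensitivity of $2\times10^{-5}$ in $\omega$. Variants of the model followed~\cite{variants}, and (\ref{estimate}) remains the point of departure of recent work on squeezed gravitons~\cite{squeezed}. The best direct search is that of KLOE-2~\cite{kloe2}. It gives $|\omega|=(4.7\pm2.9\pm1.0)\times10^{-4}$, hence $|\omega|\lesssim10^{-3}$.

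Two older ideas suggest another approach. The first is that decoherence adds an incoherent term to the rate of $K_L\to\pi\pi$. This is well known for Markovian evolution~\cite{ehns,lopez,huet}, which was combined with an independent parameter $\omega$ in \cite{bmpw}. The second is that a \emph{constant} background of spin $J$ makes the same rate grow as $\gamma^{2J}$ with the Lorentz factor~\cite{bell}. Energy dependence has long been used to constrain such backgrounds~\cite{aronson}. The scaling law does not carry over to a foam, because a faster kaon also sees faster fluctuations, and responds to them less.

In this article we bring the two ideas to bear on the $\omega$-effect. To our knowledge the following results are new.

\begin{itemize}
\item[(i)] \emph{A foam that acts locally cannot produce an $\omega$-effect without a counterpart for single kaons.} The optimal inequality is (\ref{harmonic}). It holds at any coupling, for any memory of the foam, and for any correlation between the surroundings of the two kaons.
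\item[(ii)] \emph{For isotropic metric fluctuations that obey the linearised Hamiltonian constraint, the single-kaon counterpart grows at least as $\gamma^2$, whatever their spectrum.} This is (\ref{boost}), and the exponent is optimal.
\item[(iii)] \emph{The interaction (\ref{dfoam}) cannot hide from a kaon beam at strong coupling.} This follows from the exact inequality (\ref{exact}). Existing data then give $\xi<2.5\times10^{-4}$, which excludes the whole range considered in \cite{ms}.
\end{itemize}

The structure of the article is as follows. In Section~\ref{sec:methods} we prove (i) and compute the double decay rate in a stationary foam. Section~\ref{sec:boost} contains the proofs of (ii) and (iii). In Section~\ref{sec:data} we derive the experimental limits and describe the mechanisms that escape them. Section~\ref{sec:concl} contains our conclusions.

\section{Ideas and Methods for Kaon Pairs in a Foam}
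\label{sec:methods}

\subsection{Conventions}

Let $K_\pm$ be the orthonormal eigenvectors of the kaon decay matrix, with $K_+$ the short-lived one. In this basis the generator of proper-time evolution, without foam, is
\begin{equation}
H_0=\begin{pmatrix}\lambda_+&g_0\\ g_0^*&\lambda_-\end{pmatrix},\qquad \lambda_\pm=m_\pm-\tfrac{i}{2}\Gamma_\pm~.
\end{equation}
The entry $g_0$ violates CP. Up to terms of second order in it, $\lambda_+=\lambda_S$ and $\lambda_-=\lambda_L$. With $\Delta m=m_--m_+$ and $\Delta\Gamma=\Gamma_+-\Gamma_-$ we define
\begin{equation}
\kappa=i(\lambda_+-\lambda_-)=\tfrac12\Delta\Gamma-i\Delta m=|\kappa|e^{-i\phisw}~,\qquad \eta=-\frac{ig_0}{\kappa}~.
\end{equation}
Numerically, $|\kappa|=5.06\times10^{-15}$~GeV and $\phisw=43.5^\circ$~\cite{pdg}. We neglect direct CP violation, so that only $K_+$ decays to $\pi^+\pi^-$, with a rate $\Gamma_\pi$.

The undressed pair is $\ket{\psi}=(\ket{K_+K_-}-\ket{K_-K_+})/\sqrt2$. Up to a phase it has this form in every orthonormal basis. Let $I(t_1,t_2)$ be the rate for the two kaons to decay to $\pi^+\pi^-$ at proper times $t_1$ and $t_2$. We define the size of the $\omega$-effect by
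\begin{equation}
I(t,t)=\tfrac12\,\Gamma_\pi^2\,e^{-(\Gamma_S+\Gamma_L)t}\,|\omega(t)|^2~.
\label{omegadef}
\end{equation}
For the state (\ref{state}), $|\omega(0)|$ is the usual $|\omega|$ at leading order. The definition also covers mixed states and effects generated in flight.

\subsection{Local Foams: a Bound Valid at Any Coupling}

We count the gravitational dressing as the first stage of the evolution, and let $\rho$ denote the flavour state before dressing. By linearity, the probability that a lone kaon is alive and in the state $K_+$ at time $t$ is ${\rm Tr}(\mathsf E\rho)$, for a non-negative $2\times2$ matrix $\mathsf E=\mathsf E(t)$. Its $\pi^+\pi^-$ rate is $\Gamma_\pi{\rm Tr}(\mathsf E\rho)$. Likewise, the probability that both members of a pair are in $K_+$ is given by a non-negative $4\times4$ matrix $\mathsf F$, and $I(t,t)=\Gamma_\pi^2\bra{\psi}\mathsf F\ket{\psi}$.

We call an isotropic foam \emph{local} if each member of a pair, observed by itself, behaves as a lone kaon. A joint probability cannot exceed either of its marginals, so that
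\begin{equation}
0\le\mathsf F\le\mathsf E\otimes\mathsf 1~,\qquad \mathsf F\le\mathsf 1\otimes\mathsf E~.
\label{local}
\end{equation}
This covers every isotropic classical random Hamiltonian that acts on the kaons separately, together with its dressing, and in particular (\ref{dfoam}). It also covers a pair of quantum baths, one for each kaon, even if the baths are entangled.

The first result can be stated as follows. \emph{In every local foam, at every time,}
\begin{equation}
\frac{I(t,t)}{\Gamma_\pi^2}\le\frac{2\det\mathsf E}{{\rm Tr}\,\mathsf E}=\frac{2ab}{a+b}~,
\label{harmonic}
\end{equation}
\emph{where $a\ge b$ are the eigenvalues of $\mathsf E\ne0$. The constant $2$ cannot be lowered.}

To prove this, write $\psi$ in the eigenbasis $\ket{1},\ket{2}$ of $\mathsf E$, and split it as $\psi=\psi_1+\psi_2$ with
\begin{equation}
\ket{\psi_1}=\frac{b\ket{12}-a\ket{21}}{\sqrt2\,(a+b)}~,\qquad
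\ket{\psi_2}=\frac{a\ket{12}-b\ket{21}}{\sqrt2\,(a+b)}~.
\end{equation}
(This is the splitting that defines the parallel sum of two matrices~\cite{anderson}.) Direct evaluation gives
\[
\bra{\psi_1}\mathsf E\otimes\mathsf 1\ket{\psi_1}=\bra{\psi_2}\mathsf 1\otimes\mathsf E\ket{\psi_2}=\frac{ab}{2(a+b)}~.
\]
Since $\mathsf F\ge0$, we have $\bra{\psi}\mathsf F\ket{\psi}\le2\bra{\psi_1}\mathsf F\ket{\psi_1}+2\bra{\psi_2}\mathsf F\ket{\psi_2}$. Applying (\ref{local}) to the two terms gives (\ref{harmonic}).

For optimality, let the dressing rotate the first kaon through an angle $\pm\alpha$ in the $K_+$--$K_-$ plane, with a random sign, and the second through the opposite angle. At $t=0$ one finds $\mathsf E={\rm diag}(\cos^2\alpha,\sin^2\alpha)$ and $\bra{\psi}\mathsf F\ket{\psi}=2\cos^2\alpha\sin^2\alpha$. Equality therefore holds for every $\alpha$. A dressing of this kind arises from (\ref{dfoam}) when both kaons see the same $r_1$, because their momenta are opposite.

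In ordinary quantum mechanics $\mathsf E$ has rank one, and (\ref{harmonic}) reduces to the EPR zero. In a foam, (\ref{omegadef}) and (\ref{harmonic}) give $|\omega(0)|^2\le4b$. Thus an initial $\omega$-effect of local origin forces \emph{every} state of a lone kaon to have a prompt $\pi^+\pi^-$ rate of at least $\Gamma_\pi|\omega|^2/4$.

\subsection{Stationary Foams and the $K_L\to\pi^+\pi^-$ Rate}
\label{sec:stationary}

Prompt rates are hard to measure this accurately. If the foam is stationary, however, the same information is present in an old $K_L$ beam.

Let $g(\tau)$ be the $K_-\to K_+$ matrix element of the foam Hamiltonian along the world line, per unit proper time. It may be a random function or an operator on the states of the foam. We assume that it is stationary with zero mean, and we write $\|Y\|^2=\vev{Y^\dagger Y}$. As in \cite{ms}, an average over events is identified with the ensemble average. In this subsection $g_0$ and all entries of the foam Hamiltonian are counted as first-order quantities.

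Remove the common factor $e^{-i\lambda_L\tau}$ from all amplitudes. For a kaon that starts as $K_L$, the $K_+$ amplitude obeys $\dot c_+=-\kappa c_+-i(g_0+g)$ to first order. Hence $c_+=\eta+x(\tau)$, with
\begin{equation}
x(\tau)=X(\tau)-(1-\theta)e^{-\kappa\tau}X(0)~,\qquad
X(\tau)=-i\int_0^\infty d\tau'\,e^{-\kappa\tau'}g(\tau-\tau')~.
\label{X}
\end{equation}
The number $\theta$ specifies the initial dressing, $x(0)=\theta X(0)$. Three choices are of interest:
\begin{itemize}
\item $\theta=1$ is the \emph{dressed} kaon. For constant $g$ it is the long-lived eigenstate of the full Hamiltonian.
\item $\theta=0$ is the bare kaon.
\item $\theta=i\kappa/\Delta m=1+i\cot\phisw$ gives $x(0)=g/\Delta m$ for constant $g$. This is the dressing of \cite{bms,ms}, computed with real energies.
\end{itemize}

The process $X$ is stationary, and we denote its root mean square by $s=\|X\|$. After many $K_S$ lifetimes the initial condition is forgotten, and the ratio of the $K_+$ to the $K_-$ population is
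\begin{equation}
R=|\eta|^2+s^2~.
\label{R}
\end{equation}
This is the quantity quoted as $|\eta_{+-}|^2$ in a branching-ratio measurement. For white noise, $s^2$ is the familiar term $\gamma_{\rm dec}/\Delta\Gamma$ of \cite{lopez,huet}, where $\gamma_{\rm dec}$ is the decoherence parameter usually called $\gamma$.

For the pair, the amplitude for two $\pi^+\pi^-$ decays vanishes at zeroth order. We therefore need the $K_+$ amplitude of the kaon that starts as $K_S$ only at zeroth order, where it is $e^{-\kappa\tau}$. Diagonal couplings and exchanges between the kaons enter at higher order. The amplitude is
\begin{equation}
\frac{\Gamma_\pi}{\sqrt2}\,e^{-i\lambda_L(t_1+t_2)}\left[e^{-\kappa t_1}\big(\eta+x_2(t_2)\big)-e^{-\kappa t_2}\big(\eta+x_1(t_1)\big)\right],
\end{equation}
where $x_j$ is evaluated on the world line of kaon $j$. Since $\vev{x_j}=0$, the foam adds to the quantum-mechanical rate the term
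\begin{equation}
\delta I(t_1,t_2)=\tfrac12\Gamma_\pi^2\,e^{-\Gamma_L(t_1+t_2)}\,\big\|e^{-\kappa t_1}x_2(t_2)-e^{-\kappa t_2}x_1(t_1)\big\|^2~.
\label{dI}
\end{equation}
Now $\|x_j(t)\|\le s\,(1+|1-\theta|e^{-\Delta\Gamma t/2})$ by (\ref{X}). The triangle inequality then bounds the whole of (\ref{dI}) in terms of $s$, whatever the correlation between $x_1$ and $x_2$. At equal times,
\begin{equation}
|\omega(t)|=\|x_2(t)-x_1(t)\|\le2s\left(1+|1-\theta|\,e^{-\Delta\Gamma t/2}\right).
\label{omegas}
\end{equation}
So $|\omega|\le2s$ for the dressed pair, and $|\omega|\le4.2\,s$ for the other two choices of $\theta$.

Two special cases make contact with earlier work. First, the interaction (\ref{dfoam}) has $|g|^2=\gamma^2k^2(r_1^2+r_2^2)$, where $\gamma$ converts laboratory time to proper time. Therefore
\begin{equation}
s=\frac{\xi\,\gamma k^2}{M_P|\kappa|}~.
\label{sD}
\end{equation}
With independent fluctuations and the dressing of \cite{bms}, this gives $|\omega(0)|^2=2\xi^2\gamma^2k^4/(M_P\Delta m)^2$, in agreement with (\ref{estimate}).

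Second, take $\theta=1$ and independent fluctuations of any spectrum. Then $|\omega|^2=2s^2$, a value contemplated in \cite{bmpw} for Markovian noise, and
\begin{equation}
I=\tfrac12\Gamma_\pi^2R\Big[e^{-\Gamma_St_1-\Gamma_Lt_2}+e^{-\Gamma_Lt_1-\Gamma_St_2}
-2(1-\zeta_{SL})\,e^{-\frac12(\Gamma_S+\Gamma_L)(t_1+t_2)}\cos\Delta m(t_1-t_2)\Big],
\label{zeta}
\end{equation}
with $\zeta_{SL}=s^2/R$. This is precisely the profile of the phenomenological decoherence parameter $\zeta_{SL}$~\cite{bertlmann}. The KLOE-2 limit $\zeta_{SL}<0.03$~\cite{kloe2} is thus the direct bound with which ours should be compared in this case.

\section{Metric Fluctuations and Boosted Kaons}
\label{sec:boost}

\subsection{Fluctuating Geometries with Arbitrary Spectrum}

We now assume that the foam couples as a metric with a matrix structure in flavour, as in \cite{bms,ms}. Let $h_{\mu\nu}$ be the $K_-\to K_+$ element of the metric perturbation. A kaon of mass $m$ and four-velocity $u=\gamma(1,\mathbf v)$ has
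\begin{equation}
g(\tau)=\tfrac{m}{2}\,h_{\mu\nu}(u\tau)\,u^\mu u^\nu~,
\label{metric}
\end{equation}
up to an irrelevant sign. We take the world line to be straight. The foam must therefore be soft, with energy and momentum transfers well below the experimental resolution.

The field $h_{\mu\nu}$ may be classical or quantum, and need not be Gaussian. We assume that it has zero mean and finite variance, and that it is statistically homogeneous in space and time, and isotropic in the laboratory frame. Its two-point function is of positive type. By Bochner's theorem it can be written as
\begin{equation}
\vev{h_{\mu\nu}^\dagger(x)\,h_{\rho\sigma}(y)}=\int dM(q)\sum_n\varepsilon^{n*}_{\mu\nu}(q)\,\varepsilon^n_{\rho\sigma}(q)\,e^{iq\cdot(x-y)}~.
\label{bochner}
\end{equation}
Here $M$ is a positive measure on the wave vectors $q=(q_0,\mathbf q)$, and the symmetric tensors $\varepsilon^n$ come from diagonalising the spectral matrix. No dispersion relation is imposed.

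Our only dynamical assumption is the linearised Hamiltonian constraint of the vacuum,
\begin{equation}
\partial_i\partial_jh_{ij}=\nabla^2h_{kk}~.
\label{constraint}
\end{equation}
For $\mathbf q$ along the $z$ axis it says that $\varepsilon_{xx}+\varepsilon_{yy}=0$. For modes with $\mathbf q=0$ we understand it to mean $\varepsilon_{kk}=0$. The constraint holds for arbitrary $h_{00}$, for the components $h_{0i}$ generated by D-particle recoil, and for transverse traceless gravitons.

Inserting (\ref{metric}) and (\ref{bochner}) into (\ref{X}) gives
\begin{equation}
s^2(v)=\frac{m^2}{4}\int dM(q)\sum_n\frac{|\varepsilon^n_{\mu\nu}u^\mu u^\nu|^2}{|\kappa-i\gamma(q_0-\mathbf q\cdot\mathbf v)|^2}~.
\label{spectral}
\end{equation}
A boost increases the numerator, but it can also move a mode off resonance. We next show that the first effect prevails for fast kaons.

\subsection{The Boost Inequality}

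\emph{Under the assumptions of the preceding subsection, for every spectrum and for all speeds $0<v\le v'<1$,}
\begin{equation}
s^2(v')\ \ge\ \cos^2\phisw\;\frac{v}{v'}\left(\frac{\gamma'}{\gamma}\right)^2s^2(v)~.
\label{boost}
\end{equation}

The proof has three steps.

\emph{The denominator.} For real $\Omega$ we have ${\rm Im}[\kappa^*(\kappa-i\Omega)]=-\Omega\,{\rm Re}\,\kappa$. Hence $|\Omega|\cos\phisw\le|\kappa-i\Omega|$. It follows that, for $\ell\ge1$,
\begin{equation}
|\kappa-i\ell\Omega|\le|\kappa-i\Omega|+(\ell-1)|\Omega|\le\frac{\ell}{\cos\phisw}\,|\kappa-i\Omega|~.
\label{lemma}
\end{equation}

\emph{The numerator.} By isotropy, (\ref{spectral}) equals its average over the direction of $\mathbf v$. It therefore suffices to prove (\ref{boost}) for the directional average $J(v)$ of the integrand, at fixed $q$ and $n$. Suppose first that $\mathbf q\ne0$, take it along the $z$ axis, and write $\mathbf v=(v_\perp\cos\varphi,v_\perp\sin\varphi,w)$. Then
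\begin{align}
\gamma^{-2}\varepsilon_{\mu\nu}u^\mu u^\nu={}&A(w)+v_\perp\left[B_+(w)e^{i\varphi}+B_-(w)e^{-i\varphi}\right]\nonumber\\
&+v_\perp^2\left[C_+e^{2i\varphi}+C_-e^{-2i\varphi}\right]+\tfrac12v_\perp^2(\varepsilon_{xx}+\varepsilon_{yy})~,
\end{align}
where $A$, $B_\pm$ and $C_\pm$ do not depend on $v_\perp$ or $\varphi$. The last term vanishes by (\ref{constraint}). The remaining terms are orthogonal in $\varphi$, so the azimuthal mean of the squared modulus is
\begin{equation}
W(v_\perp^2,w)=|A|^2+v_\perp^2\left(|B_+|^2+|B_-|^2\right)+v_\perp^4\left(|C_+|^2+|C_-|^2\right).
\end{equation}
At fixed $w$ this is a non-decreasing function of $v_\perp^2$.

\emph{The comparison.} For a random direction, $w$ is uniform on $[-v,v]$, so that
\begin{equation}
J(v)=\frac{\gamma^4}{2v}\int_{-v}^{v}dw\,\frac{W(v^2-w^2,w)}{|\kappa-i\gamma(q_0-|\mathbf q|w)|^2}~.
\end{equation}
In $J(v')$, discard the part of the integral with $|w|>v$. In the rest, use $W(v'^2-w^2,w)\ge W(v^2-w^2,w)$, and apply (\ref{lemma}) with $\ell=\gamma'/\gamma$ and $\Omega=\gamma(q_0-|\mathbf q|w)$. This gives
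\begin{equation}
J(v')\ge\frac{\gamma'^4}{2v'}\cdot\frac{\gamma^2\cos^2\phisw}{\gamma'^2}\cdot\frac{2v}{\gamma^4}\,J(v)~,
\end{equation}
which is the required inequality.

For $\mathbf q=0$ the denominator is independent of direction. Since $\varepsilon_{kk}=0$, the quantity $\gamma^{-2}\varepsilon_{\mu\nu}u^\mu u^\nu$ is a sum of spherical harmonics of degrees $0,1,2$, with coefficients proportional to $1,v,v^2$. Its mean square is again non-decreasing in $v$, and (\ref{lemma}) gives the inequality even without the factor $v/v'$. Summing over $n$ and integrating over $M$ completes the proof.

The exponent of $\gamma'$ is optimal. Take $h_{00}\propto e^{-iq_0t}$ with a random phase and $\gamma q_0=-|\kappa|^2/\Delta m$. Then $s^2(v')/s^2(v)$ is asymptotic to $\cos^2\phisw\,(\gamma'/\gamma)^2$ as $\gamma'\to\infty$. Only the factor $v/v'$ in (\ref{boost}) is therefore open to improvement. The constraint (\ref{constraint}) cannot simply be dropped: a constant random $h_{\mu\nu}$ proportional to the Minkowski metric gives an $s$ that does not depend on $v$.

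\subsection{D-Particle Foam at Arbitrary Coupling}

For $\xi\sim1$, equation (\ref{sD}) gives $s\gtrsim1$ at beam energies of tens of GeV, and (\ref{R}) no longer applies. This might appear to open a loophole. Kaons that meet a large fluctuation decay early, so the survivors are a biased sample. We now show that the bias cannot conceal the foam.

For given $r_1,r_2$ the full Hamiltonian $H$ is $H_0$ with $g_0$ replaced by $G=g_0+g$. The variable $X=-ig/\kappa$ is a centred Gaussian vector in the complex plane, with $\vev{|X|^2}=s^2$. Let $U=e^{-iHt}$. For an equal mixture of $K^0$ and $\overline K{}^0$, the populations of $K_\pm$ at time $t$ are proportional to
\begin{equation}
P_\pm=|U_{\pm+}|^2+|U_{\pm-}|^2~,
\end{equation}
and the observed ratio is $R=\vev{P_+}/\vev{P_-}$.

\emph{Suppose that $R<1/2$, and put $y_0=R/(1-2R)$. Then, for every $s$ and every $N\ge2\Delta\Gamma t+3$,}
\begin{equation}
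y_0\,e^{Ny_0}\ \ge\ \frac{s^2}{1+2Ns^2}+\frac{|\eta|^2}{(1+2Ns^2)^2}~.
\label{exact}
\end{equation}

We first establish three inequalities at fixed $G$. Put $y=|G/\kappa|^2=|\eta+X|^2$. By the Cayley--Hamilton theorem $U=c_0+c_1H$ for some numbers $c_0,c_1$. Hence
\[
|U_{+-}|=|U_{-+}|=|c_1G|~,\qquad |U_{++}-U_{--}|=|c_1\kappa|~.
\]
It follows that $\sqrt y\,|U_{--}|\le\sqrt y\,|U_{++}|+|U_{+-}|$. The Cauchy--Schwarz inequality gives $y|U_{--}|^2\le(1+y)P_+$. Adding $y|U_{-+}|^2\le yP_+$, we obtain
\begin{equation}
P_+\ge\frac{y}{1+2y}\,P_-~,\qquad\text{or equivalently}\qquad P_+\ge\frac{y}{1+3y}\,(P_++P_-)~.
\label{ineq1}
\end{equation}
Next, no state decays more slowly than $\Gamma_-$, so
\begin{equation}
P_-\le e^{-\Gamma_-t}~.
\label{ineq2}
\end{equation}
For the third inequality, note that $(z,1)$ is an eigenvector of $H$ when $G^*z^2-(\lambda_+-\lambda_-)z-G=0$. For $G\ne0$ the product of the roots has modulus one, so one root has $|z|\le1$. For $G=0$ take $z=0$. The equation implies $|z|\le\sqrt y\,(1+|z|^2)$. The width of this eigenvector is therefore
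\[
\Gamma_-+\Delta\Gamma\,\frac{|z|^2}{1+|z|^2}\le\Gamma_-+2\Delta\Gamma y~.
\]
Since $P_++P_-={\rm Tr}\,UU^\dagger$ is at least the squared modulus of any eigenvalue of $U$,
\begin{equation}
P_++P_-\ge e^{-\Gamma_-t}\,e^{-2\Delta\Gamma ty}~.
\label{ineq3}
\end{equation}

Now consider $P_+-RP_-$, whose mean is zero, and put $C=(1-2R)e^{-\Gamma_-t}$. For $y\ge y_0$ we use (\ref{ineq1}), (\ref{ineq3}) and $1+3y\le e^{3y}$:
\[
P_+-RP_-\ge(P_++P_-)\,\frac{(1-2R)(y-y_0)}{1+3y}\ge C\,(y-y_0)\,e^{-Ny}~.
\]
For $y<y_0$ we use (\ref{ineq1}) and (\ref{ineq2}):
\[
P_+-RP_-\ge P_-\,\frac{(1-2R)(y-y_0)}{1+2y}\ge C\,(y-y_0)~.
\]
In both cases the right-hand side is at least $C\,(y-y_0e^{Ny_0})\,e^{-Ny}$. Taking the mean,
\begin{equation}
y_0\,e^{Ny_0}\ge\frac{\vev{y\,e^{-Ny}}}{\vev{e^{-Ny}}}~.
\label{tilt}
\end{equation}

Finally, let $s_1^2,s_2^2$ be the principal variances of $X$, and $\eta_1,\eta_2$ the components of $\eta$ along the principal axes. The weight $e^{-Ny}$ turns the distribution of $\eta+X$ into another Gaussian, with means $\eta_i/(1+2Ns_i^2)$ and variances $s_i^2/(1+2Ns_i^2)$. The right-hand side of (\ref{tilt}) is thus
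\[
\sum_{i=1,2}\left[\frac{s_i^2}{1+2Ns_i^2}+\frac{\eta_i^2}{(1+2Ns_i^2)^2}\right].
\]
Replacing $s_i^2$ by $s^2=s_1^2+s_2^2$ in the denominators proves (\ref{exact}).

For $Ns^2\ll1$ and $NR\ll1$, the two sides of (\ref{exact}) reduce to those of (\ref{R}). For $s\to\infty$ the right-hand side tends to $1/(2N)$, which in a realistic beam is hundreds of times larger than $|\eta|^2$.

\section{Experimental Limits on the $\omega$-Effect}
\label{sec:data}

\subsection{The $K_L\to\pi^+\pi^-$ Rate at Two Energies}

We use published results only, and have not refitted any data. The ratio
\[
{\cal B}=\frac{{\rm BR}(K_L\to\pi^+\pi^-)}{{\rm BR}(K_L\to\pi\mu\nu)}
\]
is proportional to $R/(1+R)\simeq R$, because the semileptonic rate, summed over charges, counts all surviving kaons. It requires no input from lifetime measurements.

KLOE~\cite{kloe06} measured ${\cal B}=(7.275\pm0.042\pm0.054)\times10^{-3}$ at the $\phi$ factory, where
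\[
k=0.1105~{\rm GeV}~,\qquad \gamma=1.024~,\qquad v=0.217~.
\]
This value includes the direct emission of a photon, which amounts to about $1.5\%$~\cite{pdg} and is negligible in the KTeV sample. Subtracting it, which weakens our limit, leaves $(7.17\pm0.07)\times10^{-3}$. The corresponding value of $R$ is $4.92\times10^{-6}$.

KTeV~\cite{ktev} found ${\rm BR}(\pi^+\pi^-)=(1.975\pm0.012)\times10^{-3}$ and ${\rm BR}(\pi\mu\nu)=0.2701\pm0.0009$, so that ${\cal B}=(7.31\pm0.05)\times10^{-3}$. The kaons had energies between 40 and 120~GeV and decayed between 123 and 158~m from the target. Throughout this acceptance $\gamma'>80.3$ and $19\le\Gamma_St\le73.3$.

With primes for the KTeV quantities, the two experiments give $R'/R=1.020\pm0.012$. We adopt the conservative limit
\begin{equation}
R'<1.05\,R~,\qquad\text{hence}\qquad R'-R<2.5\times10^{-7}~,
\label{data}
\end{equation}
which lies 2.5 standard deviations above the central value.

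\subsection{General Metric Foams}

Everywhere in the KTeV acceptance, (\ref{boost}) gives $s'^2>690\,s^2$. The energy-independent term $|\eta|^2$ cancels in the difference of the two rates (\ref{R}), so (\ref{data}) implies
\begin{equation}
s^2<3.7\times10^{-10}~,\qquad |\omega|\le2s<3.9\times10^{-5}
\label{general}
\end{equation}
for the dressed pair. No correlation time, correlation length or gravitational scale enters this limit. For independent fluctuations it corresponds to $\zeta_{SL}<8\times10^{-5}$, more than two orders of magnitude below the direct bound.

In recoil models the metric felt by a kaon is itself proportional to its momentum, as in (\ref{dfoam}). This multiplies $s'/s$ by $k'/k>360$, and the limit becomes $|\omega|<1.1\times10^{-7}$, again for any spectrum.

These limits assume that the leading order in the foam is adequate at KTeV energies. The assumption is supported by the observation of $K_S$--$K_L$ interference in the same beam line, with the standard values of $\Delta m$ and $\Gamma_S$~\cite{ktev11}. We have not proved it for a general spectrum.

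\subsection{D-Particle Foam}

For the interaction (\ref{dfoam}) no such assumption is needed. The measured $R'$ is a weighted mean over the acceptance. At some energy and decay point, therefore, the ratio is no larger than $1.05R<5.2\times10^{-6}$. We apply (\ref{exact}) there with $N=150$.

The first term on the right of (\ref{exact}) already gives $s'<2.4\times10^{-3}$. By (\ref{sD}),
\begin{equation}
\frac{s}{s'}=\frac{\gamma k^2}{\gamma'k'^2}<9.8\times10^{-8}~,
\end{equation}
so the foam is negligible in the KLOE measurement, and $|\eta|^2=R$. Using both terms of (\ref{exact}) then gives $s'<5.1\times10^{-4}$.

An excess of $K^0$ over $\overline K{}^0$ in the beam does not change this conclusion. If the production asymmetry is $D$, the initial density matrix lies between $1-D$ and $1+D$ times the symmetric one. The ratio $R'$ then changes by at most a factor $(1+D)/(1-D)$. Even for $D=0.9$ the first step gives $s'^2<1.1\times10^{-4}$. In that regime (\ref{R}) applies, and the initial composition is forgotten.

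With $M_P=1.22\times10^{19}$~GeV, equation (\ref{sD}) gives $s'>2.08\,\xi$. We conclude that
\begin{equation}
\xi<2.5\times10^{-4}~,\qquad |\omega|<1.0\times10^{-10}~.
\label{final}
\end{equation}
The limit on $\omega$ does not depend on the value taken for $M_P$. It therefore also holds when $M_P$ is replaced by a free string scale, as allowed in \cite{ms}. For comparison, at the actual momentum of a $\phi$ factory (\ref{sD}) gives only $s=2\times10^{-7}\xi$, so the direct limit on $\zeta_{SL}$ amounts to $\xi\lesssim2\times10^3$. Equation (\ref{final}) improves on this by nearly seven orders of magnitude. Table~\ref{tab} collects the results.

\begin{table}[h]
\centering
\begin{tabular}{llc}
\hline\hline
Case & Method & Limit on $|\omega|$\\
\hline
Direct search~\cite{kloe2} & fit to pair decays & $\sim10^{-3}$\\
Metric foam, any spectrum & leading order & $3.9\times10^{-5}$\\
The same, with $h_{\mu\nu}\propto k$ & leading order & $1.1\times10^{-7}$\\
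D-particle interaction (\ref{dfoam}) & any coupling & $1.0\times10^{-10}$\\
\hline\hline
\end{tabular}
\caption{Limits on the $\omega$-effect at a $\phi$ factory. The last three rows refer to the dressed pair and hold at all times, for any correlation between the fluctuations seen by the two kaons. For the bare pair, or the dressing of \cite{bms}, they should be multiplied by $2.1$.}
\label{tab}
\end{table}

\subsection{Mechanisms that Escape the Limits}

An $\omega$ inserted directly at the $\phi$ vertex, as in the phenomenological proposal \cite{bmp}, need not satisfy (\ref{local}), and our arguments do not constrain it. A foam that violates (\ref{constraint}), such as a fluctuating mass term, is subject to (\ref{omegas}) but need not gain from the boost. Anisotropic foams and hard collisions lie outside the assumptions of Section~\ref{sec:boost}.

In addition, the symbol $\omega$ is used in \cite{squeezed} for an admixture of $\ket{K_SK_L}+\ket{K_LK_S}$, generated by two-meson transitions near a black hole. That is a different component of the state from the one in (\ref{state}), and we do not bound it.

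\section{Conclusions and Outlook}
\label{sec:concl}

A foam that breaks the EPR correlation by acting on each kaon must also affect a kaon that travels alone, and (\ref{harmonic}) is the sharp form of this statement. When the foam is an isotropic fluctuating metric obeying (\ref{constraint}), the effect on a lone kaon increases with its energy in a way that no choice of spectrum can prevent. The agreement between the $K_L\to\pi^+\pi^-$ rates at 110~MeV and above 40~GeV then limits $\omega$ more strongly than the direct searches do. For the D-particle Hamiltonian of \cite{bms,ms}, the effect lies five orders of magnitude below the sensitivity once projected for an upgraded $\phi$ factory.

Meson factories remain the proper place to look for a violation that originates in the production of the pair. A signal near the present sensitivity would point to such an origin, or to a foam outside the class studied here. Within the class, the limits tighten in inverse proportion to the beam energy or faster, so that measurements of ${\cal B}$ with more energetic kaons are the natural next step.

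\end{document}
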